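# $\bar\partial$-coherent sheaves, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Keywords:** coherent analytic sheaves, integrable connections, free resolutions, Cauchy transform.
**AMS classification:** 32C35, 35N10.

**Résumé.** Nous donnons une preuve courte du théorème de Pali sur les faisceaux $\bar\partial$-cohérents. Une résolution locale est rendue holomorphe variable par variable, au moyen d'une équation linéaire et d'une suite exacte longue d'homologie.

**Abstract.** Pali proved that a sheaf of modules over the smooth functions on a complex manifold, with an integrable $(0,1)$-connection and local free resolutions of finite length, comes from a coherent analytic sheaf. We give a short proof. A resolution is made holomorphic in one variable at a time by solving a linear equation, and it stays exact because a surjective endomorphism of an exact complex has an exact kernel. The proof uses no Nash–Moser iteration, no superconnections and no flatness theorem. It also shows that in dimension $n$ only the first $n$ steps of a resolution are needed.

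**Contents**

0. Introduction
1. $\bar\partial$-coherent sheaves on complex manifolds
2. Idea of the proof for resolutions of length zero and one
3. The complete proof of Theorem 1 for resolutions of arbitrary length
4. Consequences of the proof
5. Integrable connections over a differentiable manifold

## 0. Introduction

By a theorem of Koszul and Malgrange [KM], also attributed to Grothendieck, a $(0,1)$-connection of square zero on a smooth complex vector bundle has local frames of parallel sections. Pali [P1, P2] extended this to sheaves of modules over the smooth functions that have local free resolutions of finite length. The parallel sections then form a coherent analytic sheaf, from which the original sheaf and its connection are recovered by extension of scalars. We give a short proof of this theorem in its full generality.

The difficulty is that the components of the connection, once lifted to a resolution, commute only up to homotopy. Pali records the homotopies in a triangular array of matrix-valued forms. He removes them by solving a quasi-linear system with a Nash–Moser scheme, and concludes with Malgrange's flatness theorem [Ma]. Such an array is a flat superconnection. Block [Bl, Lemma 4.5], Bondal and Rosly [BR, Lemma 3.9], and Bismut, Shen and Wei [BSW, §5] show that flat superconnections are locally gauge equivalent to holomorphic complexes. Bondal and Rosly argue by induction on the variables, and point out that their results give Pali's theorem without his estimates. On that route one must still construct the superconnection, remove its higher components, and relate its cohomology to the given sheaf.

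The closest earlier argument is Weinkove's [W, Theorem 1 and §2], which treats $\bar\partial$-stable subsheaves of the sheaf of smooth sections of a holomorphic bundle. He makes generators holomorphic in one variable after another by solving a linear matrix equation. To keep the coefficients of that equation holomorphic in the earlier variables, he runs a second induction, through sheaves of relations, inside the first. He too finishes with a flatness result. The use of this linear equation on generators and on relations is his idea, and it extends the classical proof for bundles [KM], [DK, §2.2].

What is new here is the induction hypothesis. After $k$ steps we have a *whole exact resolution*, over the ring of smooth functions holomorphic in $z_1,\dots,z_k$, of the sheaf of sections parallel in those variables. The next coefficient matrix then lies in that ring automatically. Only one component of the connection is lifted at a time, so no homotopies arise. A long exact sequence replaces Weinkove's inner induction, and no embedding in a bundle is needed. The last step gives a holomorphic resolution of $\operatorname{Ker}\bar\partial$ itself, which makes flatness unnecessary.

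The whole proof is in Section 3. Apart from elementary homological algebra, it quotes only the Cauchy–Pompeiu formula and Oka's coherence theorem. The Koszul–Malgrange theorem is not assumed: it is the case of length zero.

## 1. $\bar\partial$-coherent sheaves on complex manifolds

Let $X$ be a complex manifold of dimension $n\ge1$. We write $\mathcal O$, $\mathcal E$ and $\mathcal E^{0,q}$ for the sheaves of holomorphic functions, smooth complex functions and smooth $(0,q)$-forms, and $\bar\partial_J$ for the usual Dolbeault operator.

**Definition 1.1.** A *$(0,1)$-connection* on an $\mathcal E$-module $\mathcal G$ is an additive sheaf morphism $\bar\partial:\mathcal G\to\mathcal G\otimes_{\mathcal E}\mathcal E^{0,1}$ such that
$$\bar\partial(uf)=(\bar\partial u)f+u\otimes\bar\partial_Jf\qquad(u\in\mathcal G,\ f\in\mathcal E).$$
It extends to forms by $\bar\partial(u\otimes\beta)=\bar\partial u\wedge\beta+u\otimes\bar\partial_J\beta$, and is *integrable* if $\bar\partial^2=0$.

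For example, if $\mathcal F$ is an $\mathcal O$-module, then $\mathcal F\otimes_{\mathcal O}\mathcal E$ carries the integrable connection $\bar\partial_{\mathcal F}=\mathrm{id}\otimes\bar\partial_J$.

If $\mathcal M$ is a module over a sheaf of rings $\mathcal A$, an *$\mathcal A$-resolution of length $m$* is an exact sequence of $\mathcal A$-modules
$$0\to\mathcal A^{p_m}\xrightarrow{\varphi_m}\cdots\xrightarrow{\varphi_2}\mathcal A^{p_1}\xrightarrow{\varphi_1}\mathcal A^{p_0}\xrightarrow{\varphi_0}\mathcal M\to0,$$
with all $p_s$ finite. A *change of bases* by matrices $g_s\in GL_{p_s}(\mathcal A)$ replaces $\varphi_0$ by $\varphi_0g_0$, and $\varphi_s$ by $g_{s-1}^{-1}\varphi_sg_s$ for $s\ge1$. It preserves exactness.

**Definition 1.2** ([P1]). A *$\bar\partial$-coherent sheaf* is an $\mathcal E$-module that carries an integrable $(0,1)$-connection and has an $\mathcal E$-resolution of finite length near every point. Morphisms are the $\mathcal E$-linear maps that commute with the connections.

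**Theorem 1** (Pali [P1, Théorème 3]). *Let $(\mathcal G,\bar\partial)$ be $\bar\partial$-coherent and put $\mathcal F=\operatorname{Ker}\bar\partial\subset\mathcal G$. Then $\mathcal F$ is a coherent analytic sheaf, and*
$$\alpha:\mathcal F\otimes_{\mathcal O}\mathcal E\to\mathcal G,\qquad u\otimes f\mapsto uf,$$
*is an isomorphism that carries $\bar\partial_{\mathcal F}$ to $\bar\partial$. In particular $\mathcal G=\mathcal F\cdot\mathcal E$.*

The following three corollaries are also in [P1]. The first is Theorem 1 for the restriction of $\bar\partial_J$ to an ideal. The other two are proved in §4.1.

**Corollary 1.** *Let $\mathcal J\subset\mathcal E$ be a sheaf of ideals that is stable under vector fields of type $(0,1)$ and has local $\mathcal E$-resolutions of finite length. Then $\mathcal J\cap\mathcal O$ is coherent and generates $\mathcal J$.*

**Corollary 2.** *In the situation of Theorem 1, the complex $(\mathcal G\otimes_{\mathcal E}\mathcal E^{0,\bullet},\bar\partial)$ is a fine resolution of $\mathcal F$. Its global sections therefore compute $H^\bullet(X,\mathcal F)$.*

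**Corollary 3.** *The functors $\mathcal F\mapsto(\mathcal F\otimes_{\mathcal O}\mathcal E,\bar\partial_{\mathcal F})$ and $(\mathcal G,\bar\partial)\mapsto\operatorname{Ker}\bar\partial$ are inverse exact equivalences between coherent analytic sheaves and $\bar\partial$-coherent sheaves.*

## 2. Idea of the proof for resolutions of length zero and one

This section is motivation only. Let $\nabla_1,\dots,\nabla_n$ be the components of $\bar\partial$ in a chart, and let $\delta_1=\partial/\partial\bar z_1$.

### 2.1. The locally free case

A frame $\varphi_0$ of $\mathcal G$ satisfies $\nabla_1\varphi_0=\varphi_0A$ for some matrix $A$. If $g$ is an invertible solution of $\delta_1g+Ag=0$, the frame $\varphi_0g$ is killed by $\nabla_1$. So $\operatorname{Ker}\nabla_1$ is free over the smooth functions holomorphic in $z_1$. The operator $\nabla_2$ preserves this kernel, and we start again with $z_2$.

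### 2.2. The case $m=1$

Now $\varphi_0$ is only a system of generators. The matrix $A$ is no longer unique, but any choice will do, and we arrange $\nabla_1\varphi_0=0$ as before. The relations then form a $\delta_1$-stable sheaf, so the same equation makes their generators $\varphi_1$ holomorphic in $z_1$.

To start again we need a resolution of $\operatorname{Ker}\nabla_1$. Suppose $\nabla_1(\varphi_0u)=0$. Then $\delta_1u=\varphi_1v$ for some $v$, and locally $v=\delta_1v'$. The vector $u-\varphi_1v'$ is holomorphic in $z_1$ and has the same image as $u$. Thus $\varphi_0$ generates $\operatorname{Ker}\nabla_1$ over the functions holomorphic in $z_1$. For arbitrary $m$, this diagram chase becomes a long exact sequence.

## 3. The complete proof of Theorem 1 for resolutions of arbitrary length

The theorem is local, so we work near a point $x$ of a chart with coordinates $z_1,\dots,z_n$. The neighbourhood of $x$ will be shrunk finitely many times.

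### 3.1. First step: the local form of the condition $\bar\partial^2=0$

Put $\delta_k=\partial/\partial\bar z_k$ and write $\bar\partial u=\sum_k\nabla_ku\otimes d\bar z_k$. Then
$$\nabla_k(uf)=(\nabla_ku)f+u\,\delta_kf,\qquad 
\bar\partial^2u=\sum_{j<k}(\nabla_j\nabla_k-\nabla_k\nabla_j)u\otimes d\bar z_j\wedge d\bar z_k.$$
So integrability says that the $\nabla_k$ commute. For $0\le k\le n$, define the sheaves
$$\mathcal E_k=\{f\in\mathcal E:\delta_1f=\dots=\delta_kf=0\},\qquad
\mathcal G_k=\{u\in\mathcal G:\nabla_1u=\dots=\nabla_ku=0\}.$$
Each $\mathcal G_k$ is a module over the ring $\mathcal E_k$, and
$$(\mathcal E_0,\mathcal G_0)=(\mathcal E,\mathcal G),\qquad(\mathcal E_n,\mathcal G_n)=(\mathcal O,\mathcal F).$$
By commutation, $\delta_k$ maps $\mathcal E_{k-1}$ to itself with kernel $\mathcal E_k$, and $\nabla_k$ maps $\mathcal G_{k-1}$ to itself with kernel $\mathcal G_k$.

### 3.2. Second step: a linear equation in one variable

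The next lemma is classical. It is the only analysis we need, so we include a proof.

**Lemma 3.1.** *Let $1\le k\le n$.*

(a) *The sheaf morphism $\delta_k:\mathcal E_{k-1}\to\mathcal E_{k-1}$ is surjective.*

(b) *For every $p\times p$ matrix $A$ of germs of $\mathcal E_{k-1}$ at a point, there is a germ $g\in GL_p(\mathcal E_{k-1})$ at that point with $\delta_kg+Ag=0$.*

*Proof.* Take the point as origin. Write $t=z_k$, and $w$ for the other coordinates. Choose $r>0$ and a polydisc $W$ about $w=0$ so small that $A$ is defined near $\{|t|\le r\}\times\overline W$ and its operator norm there is at most $1/(9r)$. Let $\chi(t)$ be a smooth function with values in $[0,1]$, supported in $|t|<r$ and equal to $1$ near $0$.

For $v$ smooth on $\mathbb C\times W$ and zero for $|t|\ge r$, put
$$Tv(t,w)=\frac1\pi\int_{\mathbb C}\frac{v(t-\zeta,w)}{\zeta}\,d\lambda(\zeta),$$
where $\lambda$ is Lebesgue measure. Differentiation under the integral shows that $Tv$ is smooth and that $T$ commutes with all partial derivatives. The Cauchy–Pompeiu formula gives $\delta_kTv=v$ [H, Theorem 1.2.2]. Splitting the integral at $|\zeta|=r$ gives
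$$\|Tv\|_\infty\le(2r+r)\|v\|_\infty=3r\|v\|_\infty .$$

(a) Given a germ $f$ of $\mathcal E_{k-1}$, take $r$ and $W$ small enough for $f$ to be defined. Then $T(\chi f)$ lies in $\mathcal E_{k-1}$, and $\delta_kT(\chi f)=f$ near $0$.

(b) Put $B=\chi A$, extended by zero to $\mathbb C\times W$, and define
$$h_0=I,\qquad h_{j+1}=-T(Bh_j).$$
Each $h_j$ has entries in $\mathcal E_{k-1}$, and $\|h_j\|_\infty\le3^{-j}$.

Let $P$ be a partial derivative of order $d\geq1$ in the real coordinates. By the Leibniz rule, $Ph_j$ is a sum of $j^d$ terms
$$\pm\,T\big(B_1\,T(B_2\cdots T(B_j))\big).$$
Here each $B_i$ is a derivative of $B$ of order at most $d$, and $B_i=B$ for all but at most $d$ indices. Choose $c\ge1$ so that these derivatives all have norm at most $c/(9r)$. Then
$$\|Ph_j\|_\infty\le j^d\,c^d\,3^{-j}.$$
Hence $g=\sum_{j\ge0}h_j$ converges uniformly with all its derivatives, and has entries in $\mathcal E_{k-1}$. Summing the identities $\delta_kh_{j+1}=-Bh_j$ gives $\delta_kg=-Bg$, which equals $-Ag$ near $0$. Finally $\|g-I\|_\infty\le\frac12$, so $g$ is invertible. By Cramer's rule $g^{-1}$ has entries in $\mathcal E_{k-1}$. $\square$

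### 3.3. Third step: passing from $k-1$ variables to $k$

**Proposition 3.2.** *Let $1\le k\le n$, and let $(\varphi_s)_{0\le s\le m}$ be an $\mathcal E_{k-1}$-resolution of $\mathcal G_{k-1}$ near $x$. After shrinking the neighbourhood and changing bases over $\mathcal E_{k-1}$, it restricts to an $\mathcal E_k$-resolution*
$$0\to\mathcal E_k^{p_m}\to\cdots\to\mathcal E_k^{p_0}\to\mathcal G_k\to0 .$$

*Proof.* Regard the resolution as an exact complex $C_\bullet$, with $C_{-1}=\mathcal G_{k-1}$ and $C_s=\mathcal E_{k-1}^{p_s}$ for $0\le s\le m$. Let $D$ act as $\nabla_k$ on $C_{-1}$, and componentwise as $\delta_k$ on the other terms. On every term,
$$D(uf)=(Du)f+u\,\delta_kf\qquad(f\in\mathcal E_{k-1}).$$

(i) *After a change of bases, $D$ commutes with every $\varphi_s$.*

Suppose that it commutes with $\varphi_0,\dots,\varphi_{s-1}$. The image of $\varphi_s$ is then stable under $D$, since it is all of $C_{-1}$ if $s=0$ and is $\operatorname{Ker}\varphi_{s-1}$ otherwise. So near $x$ there is a matrix $A$ over $\mathcal E_{k-1}$ with $D(\varphi_se_j)=\varphi_s(Ae_j)$ for the standard basis vectors $e_j$ of $C_s$. By the Leibniz rule,
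$$D(\varphi_su)=\varphi_s(\delta_ku+Au)\qquad(u\in C_s).$$
Take $g$ from Lemma 3.1(b). Then
$$D(\varphi_sgu)=\varphi_s\big((\delta_kg+Ag)u+g\,\delta_ku\big)=\varphi_sg\,(Du).$$
Replace $\varphi_s$ by $\varphi_sg$ and, if $s<m$, replace $\varphi_{s+1}$ by $g^{-1}\varphi_{s+1}$. The complex stays exact, the earlier maps are unchanged, and the new $\varphi_s$ commutes with $D$. Doing this for $s=0,\dots,m$ proves (i).

(ii) *The kernel $K_\bullet$ of $D:C_\bullet\to C_\bullet$ is exact.*

By Lemma 3.1(a), $D$ is surjective on $C_s$ for $s\ge0$. It is also surjective on $C_{-1}$, because $\varphi_0$ is surjective and commutes with $D$. We therefore have a short exact sequence of complexes of abelian sheaves
$$0\to K_\bullet\to C_\bullet\xrightarrow{\;D\;}C_\bullet\to0 .$$
Its long exact sequence of homology sheaves contains
$$H_{s+1}(C_\bullet)\to H_s(K_\bullet)\to H_s(C_\bullet).\tag{3.1}$$
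The outer terms vanish, so $K_\bullet$ is exact.

Since $K_{-1}=\mathcal G_k$ and $K_s=\mathcal E_k^{p_s}$ for $0\le s\le m$, this is the required resolution. $\square$

### 3.4. Fourth step: end of the proof of Theorem 1

Start from an $\mathcal E$-resolution of $\mathcal G$ near $x$, and apply Proposition 3.2 for $k=1,\dots,n$. Since $GL_p(\mathcal E_{k-1})\subset GL_p(\mathcal E)$, each change of bases can be made on the original resolution as well. On a neighbourhood of $x$ we obtain an $\mathcal E$-resolution $(\varphi_s)$ of $\mathcal G$ that restricts to an $\mathcal O$-resolution of $\mathcal F$. In particular
$$\mathcal O^{p_1}\xrightarrow{\varphi_1}\mathcal O^{p_0}\xrightarrow{\varphi_0}\mathcal F\to0\tag{3.2}$$
is exact, where $p_1=0$ if $m=0$.

By Oka's theorem [H, §6.4] the sheaf $\mathcal O$ is coherent, and hence so is the cokernel of any holomorphic matrix. Thus $\mathcal F$ is coherent.

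Tensoring (3.2) with $\mathcal E$ gives the first row of the commutative diagram
$$\begin{array}{ccccccc}
\mathcal E^{p_1}&\xrightarrow{\varphi_1}&\mathcal E^{p_0}&\longrightarrow&\mathcal F\otimes_{\mathcal O}\mathcal E&\longrightarrow&0\\
\|&&\|&&\big\downarrow\alpha&&\\
\mathcal E^{p_1}&\xrightarrow{\varphi_1}&\mathcal E^{p_0}&\xrightarrow{\varphi_0}&\mathcal G&\longrightarrow&0 .
\end{array}$$
The first row is exact because the tensor product is right exact, and the second is part of the resolution of $\mathcal G$. So $\alpha$ is an isomorphism.

Finally, for $u\in\mathcal F$ and $f\in\mathcal E$ we have $\bar\partial(uf)=u\otimes\bar\partial_Jf$. This says that $\alpha$ carries $\bar\partial_{\mathcal F}$ to $\bar\partial$. $\square$

**Remark.** The accumulated changes of bases solve the nonlinear system $(\Sigma)$ of [P1], for any given resolution.

## 4. Consequences of the proof

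### 4.1. Proof of Corollaries 2 and 3

*Proof of Corollary 2.* Part (ii) above shows that $\nabla_k$ is surjective on $\mathcal G_{k-1}$ for every $k$. The usual proof of the Dolbeault–Grothendieck lemma therefore applies, as follows.

Let $\beta$ be a closed germ of degree $q\ge1$ that involves only $d\bar z_k,\dots,d\bar z_n$. Since $\bar\partial\beta=0$, its coefficients lie in $\mathcal G_{k-1}$. Write $\beta=d\bar z_k\wedge\beta'+\beta''$, with $\beta'$ and $\beta''$ free of $d\bar z_k$. Solve $\nabla_k\gamma=\beta'$ in $\mathcal G_{k-1}$, coefficient by coefficient. Then $\beta-\bar\partial\gamma$ is closed and involves only $d\bar z_{k+1},\dots,d\bar z_n$.

Starting from $k=1$, we reach the zero form after $n$ steps, so every closed germ of positive degree is exact. The terms of the complex are $\mathcal E$-modules, hence fine. $\square$

*Proof of Corollary 3.* Here, and only here, we use Malgrange's theorem that $\mathcal E_x$ is faithfully flat over $\mathcal O_x$ [Ma], as Pali does.

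A coherent sheaf $\mathcal F$ has local $\mathcal O$-resolutions of finite length, by the syzygy theorem. By flatness they become $\mathcal E$-resolutions of $\mathcal F\otimes_{\mathcal O}\mathcal E$, which is thus $\bar\partial$-coherent. Their maps already commute with the $\delta_k$ and $\nabla_k$, so Section 3 applies with no change of bases. Then (3.2) shows that the natural map $\mathcal F\to\operatorname{Ker}\bar\partial_{\mathcal F}$ is an isomorphism.

Together with Theorem 1, this shows that the two functors are inverse to each other. By faithful flatness, a sequence of coherent sheaves is exact if and only if it is exact after tensoring with $\mathcal E$. $\square$

### 4.2. The resolution need not terminate

Call an exact sequence $\mathcal A^{p_m}\to\cdots\to\mathcal A^{p_0}\to\mathcal M\to0$ an *$m$-presentation*. Nothing is required of the kernel of its first arrow.

**Theorem 2.** *The conclusions of Theorem 1 hold for every $\mathcal E$-module with an integrable $(0,1)$-connection and local $n$-presentations, where $n=\dim X$.*

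This contains both Theorem 1 and the smooth case of [W, Theorem 1]. On a Riemann surface, finite presentation is enough.

*Proof.* Part (i) of the proof of Proposition 3.2 applies unchanged to an $m$-presentation of $\mathcal G_{k-1}$ with $m\ge1$. In part (ii) we now have $H_s(C_\bullet)=0$ for $s\le m-1$, so (3.1) gives $H_s(K_\bullet)=0$ for $s\le m-2$. We obtain an $(m-1)$-presentation of $\mathcal G_k$.

Starting from $m=n$, we can do this $n$ times. The result is an exact sequence
$$\mathcal E^{p_1}\xrightarrow{\varphi_1}\mathcal E^{p_0}\xrightarrow{\varphi_0}\mathcal G\to0$$
in which $\varphi_1$ is holomorphic and $\varphi_0(\mathcal O^{p_0})=\mathcal F$.

It remains to prove that (3.2) is exact in the middle. Let $y$ be a point of the neighbourhood, and let $f\in\mathcal O_y^{p_0}$ satisfy $\varphi_0f=0$. Then $f=\varphi_1u$ with $u$ smooth. In the Taylor series of $u$ at $y$, keep the monomials of degree less than $N$ that contain no factor $\bar z_j-\bar y_j$, and call their sum $u_N$. Since $f$ and $\varphi_1$ are holomorphic,
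$$f-\varphi_1u_N\in\mathfrak m_y^N\,\mathcal O_y^{p_0}\qquad\text{for every }N,$$
where $\mathfrak m_y$ is the maximal ideal of $\mathcal O_y$. Krull's intersection theorem says that $\bigcap_N\mathfrak m_y^NM=0$ for every finitely generated $\mathcal O_y$-module $M$. Taking $M=\mathcal O_y^{p_0}/\varphi_1\mathcal O_y^{p_1}$ gives $f\in\varphi_1\mathcal O_y^{p_1}$. The rest of §3.4 is unchanged. $\square$

## 5. Integrable connections over a differentiable manifold

The same argument gives Pali's real analogue. In this section $X$ is a smooth manifold of real dimension $n$, $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and $\mathcal E$ is the sheaf of smooth $\mathbb K$-valued functions.

**Theorem 3** ([P1, Théorème 4]). *Let $\mathcal G$ be an $\mathcal E$-module with local resolutions of finite length and a connection $\nabla$ such that $\nabla^2=0$. Then $\operatorname{Ker}\nabla$ is a local system of finite-dimensional $\mathbb K$-vector spaces, and $\mathcal G\cong(\operatorname{Ker}\nabla)\otimes_{\mathbb K}\mathcal E$. Moreover, the de Rham complex of $\mathcal G$ is a fine resolution of $\operatorname{Ker}\nabla$.*

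*Proof.* Use real coordinates and put $\delta_k=\partial/\partial x_k$, so that $\mathcal E_n$ is the constant sheaf $\mathbb K$.

Lemma 3.1(a) holds by integration in $x_k$. For Lemma 3.1(b), solve the linear ordinary differential equation $\delta_kg+Ag=0$ with $g=I$ on $\{x_k=0\}$. The solution is smooth and invertible, and by uniqueness it does not depend on $x_1,\dots,x_{k-1}$.

Proposition 3.2 and its proof now apply unchanged. By (3.2), $\operatorname{Ker}\nabla$ is locally the cokernel of a constant matrix, hence a local system. The diagram of §3.4 gives the isomorphism, and the proof of Corollary 2 gives the last assertion. $\square$
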